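# A short proof of the string–membrane junction limit with bending–torsion moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Zappale determined the limit of almost minimizers for a thin nonlinearly elastic rod standing on a thin plate, under loads that induce bending and torsion moments. We prove their three main theorems by one short argument that quotes no result on thin domains. The lower bound comes from a Lagrange multiplier and Fatou's lemma. The upper bound comes from one explicit deformation and the textbook relaxation theorem. We also remove their restrictions on the growth exponent.

## 1. Previous work and what is new

The nonlinear string and membrane energies were derived in [ABP] and [LR1]. Bouchitté, Fonseca and Mascarenhas added the bending moment to the membrane [BFM1]. In [BFM2] they identified the resulting density with the cross-quasiconvex-convex envelope studied in [FKP, LR2]. For a rod on a plate, convex energies were treated in [GGLM], and nonconvex energies without moments in [GZ].

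The best known result is that of Ferreira and Zappale [FZ]. Let $r$ be the width of the rod, $h$ the thickness of the plate, and $\ell=\lim h/r^2$. For Borel energies with $p$-growth, their Theorems 1.1, 1.3 and 1.5 treat, respectively, $0<\ell<\infty$; $\ell=\infty$ with $p>2$; and $\ell=0$ with $p\le2$.

Theirs is the only proof I know. It establishes a separate Γ-convergence theorem in each regime. It imports the membrane results of [BFM1, BFM2], the relaxation theorem of [FKP, LR2], two junction propositions from [GGLM], and the decomposition lemma of [FMP]. Five cut-off lemmas ([FZ], Lemmas 2.3, 3.2, 3.4, 5.1, 5.3) restore boundary and junction conditions along weakly convergent sequences.

The proof below treats both pieces and all three regimes at once. It makes two main simplifications.

1. **Lower bound.** The slices of a thin body are coupled through the averaged moment. A Lagrange multiplier removes this coupling, and Fatou's lemma then gives the bound (Lemma 2). This replaces [BFM1, BFM2].
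2. **Upper bound.** For a dense set of limit states, one formula satisfies all boundary and junction conditions exactly and converges strongly (Lemma 3). We relax only infima, with fixed traces, and we puncture the plate at the junction. No condition ever has to be restored, so the five lemmas, the decomposition lemma and the diagonal arguments are not needed.

Our theorem also covers every $1<p<\infty$ in all three regimes. The case $\ell=0$, $p>2$ needs no extra work. The case $\ell=\infty$, $p\le2$ needs the short Section 6, which is not used for the theorems of [FZ].

Several ingredients are borrowed. The ansatz that is affine across the thickness, followed by relaxation, goes back to [ABP, LR1]. Capacity is used at the junction in [GGLM]. The rewriting of the loads, the form of the boundary corrector, and the use of the identity map near the junction and beyond a clamped end occur in [FZ]. Lemma 1 is known and is reproved for completeness. Lemma 4 is a variant of the chaining argument of [FJM2].

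## 2. Setting and theorem

Fix $1<p<\infty$, $q=p/(p-1)$, $L>0$, and bounded Lipschitz domains $\omega^a\Subset\omega^b\subset\mathbb R^2$ containing $0$. Put $\bar a=|\omega^a|$ and $x_\alpha=(x_1,x_2)$, and write $\operatorname{avg}$ for an integral mean. The parameter $\varepsilon$ runs through a sequence tending to $0$ and is always taken small. Constants $C$ do not depend on it. Let $r=r_\varepsilon\to0$, $h=h_\varepsilon\to0$ and $h/r^2\to\ell\in[0,\infty]$. The density $W:\mathbb R^{3\times3}\to\mathbb R$ is Borel, with
$$C^{-1}|\xi|^p-C\le W(\xi)\le C(1+|\xi|^p).\tag{1}$$

### The two pieces

The rod $r\omega^a\times(0,L)$ and the plate $\omega^b\times(-h,0)$ are the images of $\Omega^a=\omega^a\times(0,L)$ and $\Omega^b=\omega^b\times(-1,0)$ under
$$\iota^a_\varepsilon(x)=(rx_\alpha,x_3),\qquad \iota^b_\varepsilon(x)=(x_\alpha,hx_3).$$
Each $\Omega^i$ is the product of a base $B^i\subset\mathbb R^d$ and a section $S^i$. We drop the index $i$ when discussing one piece.

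| piece | $d$ | base variable $y\in B$ | section variable $z\in S$ | thickness $t$ | held boundary $\gamma$ |
|---|---|---|---|---|---|
| rod, $i=a$ | 1 | $x_3\in(0,L)$ | $x_\alpha\in\omega^a$ | $r$ | $\{L\}$ |
| plate, $i=b$ | 2 | $x_\alpha\in\omega^b$ | $x_3\in(-1,0)$ | $h$ | $\partial\omega^b$ |

Write a $3\times3$ matrix as $(M,m)$, where $M$ collects its $y$-columns and $m$ its $z$-columns. The scaled gradient and the *moment* of $\psi:\Omega\to\mathbb R^3$ are
$$D_\varepsilon\psi=(\nabla_y\psi,\ t^{-1}\nabla_z\psi),\qquad m_\varepsilon[\psi](y)=\operatorname{avg}_S\,t^{-1}\nabla_z\psi(y,\cdot).$$

### The three-dimensional problem

The boundary data satisfy $\varphi^i_\varepsilon\rightharpoonup\varphi^i$ in $W^{1,p}(\Omega^i;\mathbb R^3)$, with $|D_\varepsilon\varphi^i_\varepsilon|^p$ equi-integrable. In particular, $\varphi^i$ depends only on $y$. Let $\Phi_\varepsilon$ be the set of pairs $\psi=(\psi^a,\psi^b)$, $\psi^i\in W^{1,p}(\Omega^i;\mathbb R^3)$, such that
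$$\psi^i=\varphi^i_\varepsilon\ \text{ for }y\in\gamma^i,\qquad \psi^a(x_\alpha,0)=\psi^b(rx_\alpha,0)\ \text{ for a.e. }x_\alpha\in\omega^a.\tag{2}$$
The energy and its infimum are
$$E_\varepsilon(\psi)=\sum_{i=a,b}w^i_\varepsilon\int_{\Omega^i}W(D_\varepsilon\psi^i)-\Lambda_\varepsilon(\psi),\qquad \mu_\varepsilon=\inf_{\Phi_\varepsilon}E_\varepsilon.$$
With $\Sigma=\partial\omega^a\times(0,L)$, $\psi^+=\psi^b(\cdot,0)$ and $\psi^-=\psi^b(\cdot,-1)$, the work of the loads is
$$\begin{aligned}\Lambda_\varepsilon(\psi)={}&\int_{\Omega^a}f^a\cdot\psi^a+\int_\Sigma\Big(g^a+\frac{G^a\nu}{r}\Big)\cdot\psi^a+\kappa_\varepsilon\int_{\Omega^b}f^b\cdot\psi^b\\&+\kappa_\varepsilon\int_{\omega^b\setminus r\omega^a}\Big(g^+\cdot\psi^+-g^-\cdot\psi^-+G^b\cdot\frac{\psi^+-\psi^-}{h}\Big)-\kappa_\varepsilon\int_{r\omega^a}\Big(\hat g+\frac{\hat G}{h}\Big)\cdot\psi^-.\end{aligned}$$
Here $\nu$ is the outer normal of $\omega^a$ and $G^a\in L^q((0,L);\mathbb R^{3\times2})$. The other densities are fixed $\mathbb R^3$-valued functions: $f^i\in L^q(\Omega^i)$, $g^a\in L^q(\Sigma)$, $g^\pm,G^b\in L^q(\omega^b)$ and $\hat g,\hat G\in L^q(\omega^a)$.

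The coefficients are given in the following table. A piece that is not listed as *stiff* is called *flexible*.

| regime | $w^a_\varepsilon$ | $w^b_\varepsilon$ | $\kappa_\varepsilon$ | stiff piece |
|---|---|---|---|---|
| $0<\ell<\infty$ | $1$ | $h/r^2$ | $h/r^2$ | none |
| $\ell=\infty$ | $1$ | $h/r^2$ | $1$ | plate |
| $\ell=0$ | $r^2/h$ | $1$ | $1$ | rod |

These are exactly the three problems of [FZ], including their normalization by $r^2/h$ when $\ell=0$. Put $J_\varepsilon=\kappa_\varepsilon(r^2/h)\,\hat G(r\,\cdot)$ on $\omega^a$. We make two assumptions.

**(A1)** If $\ell<\infty$, then $J_\varepsilon$ is bounded in $L^q(\omega^a)$. If $0<\ell<\infty$, then also $\int_{\omega^a}J_\varepsilon\to j\in\mathbb R^3$. For $\ell\in\{0,\infty\}$ we set $j=0$.

**(A2)** If piece $i$ is stiff, then $\varphi^i_\varepsilon=\iota^i_\varepsilon$ and $w^i_\varepsilon t^p\to\infty$. Moreover, in that case $W(I)=0$ and $W\ge C^{-1}\operatorname{dist}^p(\cdot,K)$. Here $K=SO(3)\cup SO(3)A$, with $I$ and $A$ strongly incompatible in the sense of [Ma, CM].

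The rate in (A2) is $h^{p+1}/r^2\to\infty$ for a stiff plate and $h/r^{p+2}\to0$ for a stiff rod, as in [FZ]. For $\ell=\infty$ it gives $\|J_\varepsilon\|_q\le(r^2/h^p)^{1/p}\|\hat G\|_q\to0$. Thus $J_\varepsilon$ is bounded in every regime.

### The limit problem

On each piece, with $Y=(0,1)^d$, define
$$W^\sharp(M,m)=\inf\Big\{\int_YW(M+\nabla\theta,\,m+\eta):\ \theta\in W^{1,\infty}_0(Y),\ \eta\in L^\infty(Y),\ \int_Y\eta=0\Big\}.$$
For the plate this is the cross-quasiconvex-convex envelope $\mathcal{QC}W$. For the rod it is the convex envelope $\mathcal CW$, because $(\theta',\eta)$ is then an arbitrary bounded field of mean zero.

A *state* $s$ consists of $u^i\in W^{1,p}(B^i;\mathbb R^3)$ and $m^i\in L^p(B^i;\mathbb R^{3\times(3-d)})$ for $i=a,b$. We write $\psi_\varepsilon\rightharpoonup s$ if $\psi^i_\varepsilon\rightharpoonup u^i$ in $W^{1,p}(\Omega^i)$ and $m_\varepsilon[\psi^i_\varepsilon]\rightharpoonup m^i$ in $L^p(B^i)$.

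Let $\mathcal A$ be the nonempty set of states such that:

- $u^i=\varphi^i$ on $\gamma^i$;
- a stiff piece is undeformed, that is, $u^i=\lim\iota^i_\varepsilon$ and $(\nabla u^i,m^i)=I$;
- $u^a(0)=u^b(0)$ if $p>2$ or $\ell=\infty$.

With $\kappa=\lim\kappa_\varepsilon$ and $w^i=\lim w^i_\varepsilon$, set
$$E(s)=\sum_{i\text{ flexible}}w^i|S^i|\int_{B^i}W^\sharp(\nabla u^i,m^i)-\Lambda(s),$$
$$\begin{aligned}\Lambda(s)={}&\int_{\Omega^a}f^a\cdot u^a+\int_\Sigma g^a\cdot u^a+\bar a\int_0^LG^a:m^a-j\cdot u^a(0)\\&+\kappa\int_{\Omega^b}f^b\cdot u^b+\kappa\int_{\omega^b}\big((g^+-g^-)\cdot u^b+G^b\cdot m^b\big).\end{aligned}$$

> **Theorem.** Assume (A1) and (A2). Let $\psi_\varepsilon\in\Phi_\varepsilon$ satisfy $E_\varepsilon(\psi_\varepsilon)\le\mu_\varepsilon+o(1)$. Then every subsequence has a further subsequence with $\psi_\varepsilon\rightharpoonup s$ for some state $s$. Every such limit belongs to $\mathcal A$ and minimizes $E$ on $\mathcal A$, and $\mu_\varepsilon\to\min_{\mathcal A}E$. On a stiff piece, the whole sequence satisfies $D_\varepsilon\psi^i_\varepsilon\to I$ in $L^p$ and $\psi^i_\varepsilon\to u^i$ in $W^{1,p}$.

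The moments of [FZ] are $\bar b^a=\bar a\,m^a$ and $\bar b^b=m^b$. With this substitution the theorem gives their Theorems 1.1, 1.3 and 1.5. Two of their hypotheses need comment.

- Their Theorem 1.1 asks that $0$ be a Lebesgue point of $|\hat G|^q$. Their proof uses this in the form $\hat G(r\,\cdot)\to\hat G(0)$ in $L^q$, which implies (A1) with their constant $j=\bar a\hat G(0)$. Read literally, the condition cannot distinguish $\hat G(0)$ from $-\hat G(0)$. It still bounds $J_\varepsilon$, so our theorem applies along every subsequence on which $\int J_\varepsilon$ converges.
- In their Theorems 1.3 and 1.5 a boundedness hypothesis is printed with $G^b(r\,\cdot)$. This is a misprint for $\hat G(r\,\cdot)$, since $G^b$ does not act on $r\omega^a$. For $\ell=0$ the intended hypothesis is (A1). For $\ell=\infty$ we do not need it.

## 3. Quoted results

Besides basic Sobolev theory and convex analysis, we use three results, all on fixed domains.

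**(R) Relaxation** ([D, Theorems 5.3, 6.9, 8.4, 9.1]; see also [AF]). Let $U\subset\mathbb R^d$ be bounded and open. Let $H:\mathbb R^{n\times d}\to\mathbb R$ be Borel with $-C\le H(\xi)\le C(1+|\xi|^p)$, and put
$$QH(\xi)=\inf\Big\{\int_YH(\xi+\nabla\theta):\theta\in W_0^{1,\infty}(Y;\mathbb R^n)\Big\}.$$

- **(R1)** $QH$ is continuous and rank-one convex, and $v\mapsto\int_UQH(\nabla v)$ is sequentially weakly lower semicontinuous on $W^{1,p}(U)$.
- **(R2)** For each $v\in W^{1,p}(U)$ there are $v_k\in v+W^{1,p}_0(U)$ with $v_k\to v$ in $L^p$ and $\int_UH(\nabla v_k)\to\int_UQH(\nabla v)$.

**(CZ) Calderón–Zygmund** ([GT, Theorem 9.9]). For such $U$ there is a bounded linear map $T:L^p(U)\to W^{1,p}(U;\mathbb R^d)$ with $\operatorname{div}Tm=m$. It is the gradient of the Newtonian potential, or a primitive if $d=1$.

**(G) Rigidity** ([FJM1, CM] for $p=2$; [CS, §2.4] and [DS] for general $p$). Let $K$ be as in (A2), and let $U\subset\mathbb R^3$ be a bounded Lipschitz domain. For each $v\in W^{1,p}(U;\mathbb R^3)$ there is $R\in K$ with
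$$\|\nabla v-R\|_{L^p(U)}\le C_U\|\operatorname{dist}(\nabla v,K)\|_{L^p(U)}.$$
The constant is invariant under translations and dilations of $U$. Strong incompatibility enters only through (G), which is not used when $0<\ell<\infty$.

## 4. Four lemmas

**Lemma 1** (cf. [FKP, LR2]). *Let $B\subset\mathbb R^d$ be bounded and open, and put $F(u,m)=\int_BW^\sharp(\nabla u,m)$.*

*(a) $W^\sharp$ is continuous, convex in $m$, and satisfies $-C\le W^\sharp\le W$. The functional $F$ is sequentially weakly lower semicontinuous on $W^{1,p}\times L^p$.*

*(b) For every $(u,m)$ there are $(u_k,m_k)\rightharpoonup(u,m)$ with $u_k-u\in W_0^{1,p}(B)$ and $\int_BW(\nabla u_k,m_k)\to F(u,m)$.*

*Proof.* We use the standard device of representing $m$ by a potential. Write $m=\operatorname{div}V=\operatorname{tr}\nabla V$ with $V=Tm$, entry by entry. We apply (R) to the pair $(u,V)$ and the integrand $H(M,N)=W(M,\operatorname{tr}N)$. By definition, $QH(M,N)=\widehat W(M,\operatorname{tr}N)$, where
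$$\widehat W(M,m)=\inf_{\theta,\Theta\in W_0^{1,\infty}(Y)}\int_YW(M+\nabla\theta,\,m+\operatorname{div}\Theta).$$
By (R1), $\widehat W$ is continuous. It is convex in $m$, because $\operatorname{tr}N$ can be changed arbitrarily by changing only the first column of $N$, which is a rank-one change. Since $T$ is bounded and linear, (R1) also shows that $\int\widehat W(\nabla u,m)$ is sequentially weakly lower semicontinuous.

As $\operatorname{div}\Theta$ has mean zero, $-C\le W^\sharp\le\widehat W\le W$. Conversely, extend competitors $\theta,\eta$ for $W^\sharp(M,m)$ periodically. Lower semicontinuity on $Y$ along $\big(My+k^{-1}\theta(ky),\,m+\eta(ky)\big)$ gives
$$\widehat W(M,m)\le\int_Y\widehat W(M+\nabla\theta,m+\eta)\le\int_YW(M+\nabla\theta,m+\eta).$$
Hence $\widehat W=W^\sharp$, which proves (a).

For (b), take $(u_k,V_k)$ from (R2) and put $m_k=\operatorname{div}V_k$. Then $(u_k,m_k)\to(u,m)$ in distributions, and the sequence is bounded in $W^{1,p}\times L^p$ by (1). ∎

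**Lemma 2** (lower bound). *On either piece, suppose $\psi_\varepsilon\rightharpoonup u=u(y)$ in $W^{1,p}(\Omega)$ and $m_\varepsilon[\psi_\varepsilon]\rightharpoonup m$ in $L^p(B)$. Then*
$$\liminf\int_\Omega W(D_\varepsilon\psi_\varepsilon)\ge|S|\,F(u,m).$$

*Proof.* The functional $F(u,\cdot)$ is convex and continuous on $L^p(B)$, so it has a subgradient $\lambda\in L^q(B)$ at $m$:
$$F(u,c)-\langle\lambda,c\rangle\ \ge\ \beta:=F(u,m)-\langle\lambda,m\rangle\qquad\text{for all }c\in L^p(B).\tag{3}$$
Pass to a subsequence realizing the lower limit. By the theorems of Rellich and Fubini, we may assume that for a.e. $z$ the slices $\psi_\varepsilon(\cdot,z)$ belong to $W^{1,p}(B)$ and tend to $u$ in $L^p(B)$. Put $c_\varepsilon=t^{-1}\nabla_z\psi_\varepsilon$ and
$$\beta_\varepsilon(z)=\int_BW(D_\varepsilon\psi_\varepsilon(y,z))\,dy-\langle\lambda,c_\varepsilon(\cdot,z)\rangle.$$
By (1) and Young's inequality,
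$$\beta_\varepsilon(z)\ge C^{-1}\|D_\varepsilon\psi_\varepsilon(\cdot,z)\|_{L^p(B)}^p-C.\tag{4}$$

Fix such a $z$ with $\liminf\beta_\varepsilon(z)<\infty$. By (4), there is a subsequence, depending on $z$ and realizing this lower limit, along which $\psi_\varepsilon(\cdot,z)\rightharpoonup u$ in $W^{1,p}(B)$ and $c_\varepsilon(\cdot,z)\rightharpoonup c$ for some $c\in L^p(B)$. Lemma 1(a) and (3) give
$$\liminf\beta_\varepsilon(z)\ge F(u,c)-\langle\lambda,c\rangle\ge\beta.$$
Thus $\liminf\beta_\varepsilon\ge\beta$ a.e. in $S$. By (4), Fatou's lemma applies, and
$$|S|\beta\le\liminf\int_S\beta_\varepsilon=\liminf\int_\Omega W(D_\varepsilon\psi_\varepsilon)-|S|\langle\lambda,m\rangle.\qquad∎$$

Let $\mathcal A_0$ consist of the states in $\mathcal A$ with the following two properties. On each flexible piece, $m$ is smooth on $\overline B$ and vanishes on $\gamma$. At the junction,
$$m^a(0)=(e_1|e_2),\qquad u^b(y)=u^a(0)+(y,0)\ \text{ for $y$ near }0.\tag{5}$$

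**Lemma 3** (strong approximation).

*(a) $\mathcal A_0$ is dense in $\mathcal A$ for the norm of $W^{1,p}\times L^p$.*

*(b) For $s\in\mathcal A_0$ there are $\psi_\varepsilon\in\Phi_\varepsilon$ with $\psi^i_\varepsilon\to u^i$ and $D_\varepsilon\psi^i_\varepsilon\to(\nabla u^i,m^i)$ strongly in $L^p(\Omega^i)$, and with $\psi^i_\varepsilon=\iota^i_\varepsilon$ on a stiff piece.*

*Proof.* (a) A stiff piece already satisfies its part of (5). On flexible pieces, the conditions on $m$ define dense subsets of $L^p$. It remains to adjust $u^b$ when the plate is flexible. Take $\zeta\in C_c^\infty(\omega^b)$ equal to $1$ near $0$, and put
$$v=\zeta\,\big(u^b-u^a(0)-(y,0)\big)\in W_0^{1,p}(\omega^b).$$
If $p>2$, then $v(0)=0$.

Evaluation at $0$ is bounded on $C_c^\infty(\omega^b)$ for the $W^{1,p}$ norm exactly when $p>2$, and an unbounded linear functional has dense kernel. So for every $p$, the function $v$ is a $W^{1,p}$ limit of test functions that vanish at $0$. Cutting such a function off in a disc of radius $\rho$ about $0$ changes its gradient by $O(1)$ on a set of area $O(\rho^2)$. Hence $v$ is a limit of functions $v_k\in C_c^\infty(\omega^b\setminus\{0\})$. The maps $u^b-v+v_k$ satisfy (5), have the same trace as $u^b$, and tend to $u^b$.

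(b) On a stiff piece take $\iota_\varepsilon$. On a flexible piece take
$$\psi_\varepsilon(y,z)=u(y)+t\,m(y)z+\chi_\varepsilon(y)\big(\varphi_\varepsilon(y,z)-\varphi(y)\big),$$
where
$$\chi_\varepsilon=\big(1-\operatorname{dist}(\cdot,\gamma)/\delta_\varepsilon\big)_+,\qquad\delta_\varepsilon=\varepsilon+\|\varphi_\varepsilon-\varphi\|_p^{1/2}\to0.$$
For $y\in\gamma$ we have $\chi_\varepsilon=1$, $m=0$ and $u=\varphi$, so $\psi_\varepsilon=\varphi_\varepsilon$. Near the junction $\chi_\varepsilon=0$. By (5), both $\psi^a_\varepsilon(x_\alpha,0)$ and $\psi^b_\varepsilon(rx_\alpha,0)$ equal $u^a(0)+(rx_\alpha,0)$. This also holds if one piece is stiff, because then $u^a(0)=0$. Thus $\psi_\varepsilon\in\Phi_\varepsilon$.

Clearly $\psi_\varepsilon\to u$ in $L^p$, and on a flexible piece
$$\|D_\varepsilon\psi_\varepsilon-(\nabla u,m)\|_p\le Ct+\big\|\chi_\varepsilon\big(D_\varepsilon\varphi_\varepsilon-(\nabla\varphi,0)\big)\big\|_p+\delta_\varepsilon^{-1}\|\varphi_\varepsilon-\varphi\|_p.$$
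The middle term tends to $0$ by equi-integrability. The last term is at most $\delta_\varepsilon$. ∎

The last lemma is needed only for a stiff piece.

**Lemma 4.** *On either piece, if $\psi\in W^{1,p}(\Omega;\mathbb R^3)$ and $\psi=\iota_\varepsilon$ for $y\in\gamma$, then*
$$\|D_\varepsilon\psi-I\|_p\le Ct^{-1}\|\operatorname{dist}(D_\varepsilon\psi,K)\|_p.$$

*Proof.* Undo the scaling, which multiplies both sides by the same factor. Extend the deformation by the identity to a map $v$ on $P$, where:

- for the rod, $P=r\omega^a\times(0,\infty)$, tiled by translates $Z$ of $r\omega^a\times(0,r)$, and $e=e_3$;
- for the plate, $P=\mathbb R^2\times(-h,0)$, tiled by a grid of cubes $Z$ of side $h$, and $e=e_1$.

Apply (G) on the double cell $Z'$ formed by $Z$ and $Z+te$. The constant matrix cancels in the difference, so
$$\|\nabla v(\cdot+te)-\nabla v\|_{L^p(Z)}\le C\|\operatorname{dist}(\nabla v,K)\|_{L^p(Z')}.$$
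Summing $p$-th powers gives the same inequality with both norms taken over $P$. Since $P+te\subset P$, the triangle inequality then gives
$$\|\nabla v(\cdot+Nte)-\nabla v\|_{L^p(P)}\le CN\|\operatorname{dist}(\nabla v,K)\|_{L^p(P)}.$$
Take $N=\lceil\operatorname{diam}(B)/t\rceil$. Then $\nabla v(\cdot+Nte)=I$ on the piece, while $\operatorname{dist}(\nabla v,K)=0$ outside it. ∎

## 5. Proof of the theorem

**Step 1: the loads.** Let $\psi\in\Phi_\varepsilon$. The divergence theorem, integration in $x_3$, and the junction condition in (2) give
$$\frac1r\int_\Sigma G^a\nu\cdot\psi^a=\bar a\int_0^LG^a:m_\varepsilon[\psi^a],\qquad\frac{\psi^+-\psi^-}h=m_\varepsilon[\psi^b],$$
$$\frac{\kappa_\varepsilon}h\int_{r\omega^a}\hat G\cdot\psi^-=\int_{\omega^a}J_\varepsilon\cdot\psi^a(\cdot,0)-\kappa_\varepsilon\int_{r\omega^a}\hat G\cdot m_\varepsilon[\psi^b].$$
After these substitutions, all densities in $\Lambda_\varepsilon$ are bounded in $L^q$. The trace inequality and Poincaré's inequality for $\psi^i-\varphi^i_\varepsilon$ therefore give
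$$|\Lambda_\varepsilon(\psi)|+\sum_i\|\psi^i\|_{W^{1,p}}\le C+C\sum_i\|D_\varepsilon\psi^i\|_p.\tag{6}$$
Moreover,
$$\psi_\varepsilon\in\Phi_\varepsilon,\quad\psi_\varepsilon\rightharpoonup s\in\mathcal A\quad\Longrightarrow\quad\Lambda_\varepsilon(\psi_\varepsilon)\to\Lambda(s).\tag{7}$$
Indeed, the $L^q$ norm of a fixed density on $r\omega^a$ tends to $0$, so weak convergence handles every term except the one containing $J_\varepsilon$. By compactness of the trace, $\psi^a_\varepsilon(\cdot,0)$ tends to the constant $u^a(0)$ in $L^p(\omega^a)$. Hence $\int J_\varepsilon\cdot\psi^a_\varepsilon(\cdot,0)\to j\cdot u^a(0)$. For $0<\ell<\infty$ this follows from (A1). In the other regimes it follows from $u^a(0)=0$ and the boundedness of $J_\varepsilon$.

**Step 2: the upper bound.** Let $E^W$ and $E^{QW}$ denote $E$ with $W^\sharp$ replaced by $W$ and by $QW$. We claim that
$$\limsup\mu_\varepsilon\ \le\ \inf_{\mathcal A_0}E^{QW}\ =\ \inf_{\mathcal A}E^{QW}\ \le\ \inf_{\mathcal A}E^W\ \le\ \inf_{\mathcal A}E.\tag{8}$$

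For the first inequality, fix $s\in\mathcal A_0$ and take $\psi_\varepsilon$ from Lemma 3(b). For fixed $\varepsilon$, apply (R2) on each flexible piece in the unscaled variables, where $D_\varepsilon$ is the ordinary gradient. The approximating maps keep the trace on the whole boundary of the piece. They therefore keep (2) and the work of the surface loads, and the work of the body loads converges. A stiff piece has elastic energy zero, since $W(I)=0$. Hence
$$\mu_\varepsilon\le\sum_{i\text{ flexible}}w^i_\varepsilon\int_{\Omega^i}QW(D_\varepsilon\psi^i_\varepsilon)-\Lambda_\varepsilon(\psi_\varepsilon).$$
Since $QW$ is continuous with $p$-growth, the right side tends to $E^{QW}(s)$ by Lemma 3(b) and (7).

The equality in (8) follows from Lemma 3(a) and the norm continuity of $E^{QW}$. The next inequality holds because $QW\le W$.

For the last inequality, take $s\in\mathcal A$ and apply Lemma 1(b) to its flexible pieces. Use the open set $(0,L)$ for the rod and the punctured set $\omega^b\setminus\{0\}$ for the plate. The perturbations vanish at both ends of the rod and on $\partial\omega^b$. If $p>2$, they also vanish at $0\in\omega^b$, by Morrey's embedding. So we obtain states $s_k\in\mathcal A$. Since $\Lambda$ is weakly continuous, $E^W(s_k)\to E(s)$. This proves (8).

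**Step 3: compactness.** The weights $w^i_\varepsilon$ are bounded below by a positive constant. They are bounded above unless there is a stiff piece, and in that case $W\ge0$. So (1) gives, for all $\psi\in\Phi_\varepsilon$,
$$C^{-1}\sum_i\|D_\varepsilon\psi^i\|_p^p-C\le\sum_iw^i_\varepsilon\int_{\Omega^i}|W(D_\varepsilon\psi^i)|\le E_\varepsilon(\psi)+\Lambda_\varepsilon(\psi)+C.$$
With (6) and $p>1$, this shows that $\mu_\varepsilon\ge-C$.

From now on let $\psi_\varepsilon$ be as in the theorem. By (8), $E_\varepsilon(\psi_\varepsilon)\le C$. The last display and (6) then give
$$\|\psi^i_\varepsilon\|_{W^{1,p}}+\|D_\varepsilon\psi^i_\varepsilon\|_p+w^i_\varepsilon\int_{\Omega^i}|W(D_\varepsilon\psi^i_\varepsilon)|\le C.\tag{9}$$
In particular, the moments are bounded in $L^p$ and $\nabla_z\psi^i_\varepsilon\to0$ in $L^p$. This proves the compactness assertion.

On a stiff piece, Lemma 4, (A2) and (9) give
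$$\|D_\varepsilon\psi^i_\varepsilon-I\|_p^p\le\frac{C}{w^i_\varepsilon t^p}\to0.$$
By Poincaré's inequality, $\psi^i_\varepsilon-\iota^i_\varepsilon\to0$ in $W^{1,p}$. This proves the last assertion of the theorem.

**Step 4: limits are admissible.** Suppose $\psi_\varepsilon\rightharpoonup s$ along a subsequence. Weak continuity of traces gives $u^i=\varphi^i$ on $\gamma^i$, and a stiff piece is undeformed by Step 3. It remains to prove the junction condition. We do this here for $p>2$. The additional case $\ell=\infty$, $p\le2$, which is not part of [FZ], is treated in Section 6.

Put $\bar\psi_\varepsilon=\int_{-1}^0\psi^b_\varepsilon\,dx_3$. In every regime $w^b_\varepsilon\ge h/r^2$. So (2), Jensen's inequality, (1) and (9) yield
$$\begin{aligned}\big|\operatorname{avg}_{\omega^a}\psi^a_\varepsilon(\cdot,0)-\operatorname{avg}_{r\omega^a}\bar\psi_\varepsilon\big|^p&\le\operatorname{avg}_{r\omega^a\times(-1,0)}|\partial_3\psi^b_\varepsilon|^p\\&\le Ch^p\Big(1+r^{-2}\int_{\Omega^b}|W(D_\varepsilon\psi^b_\varepsilon)|\Big)\le Ch^{p-1}\to0.\end{aligned}$$
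The first mean on the left tends to $u^a(0)$. Also $\bar\psi_\varepsilon\rightharpoonup u^b$ in $W^{1,p}(\omega^b)$, and this convergence is uniform because $p>2$. So the second mean tends to $u^b(0)$. Thus $u^a(0)=u^b(0)$ and $s\in\mathcal A$.

**Step 5: conclusion.** Use Lemma 2 on the flexible pieces, $W\ge0$ on a stiff piece, and (7) for the loads. Together with (8), these give, along the subsequence,
$$E(s)\le\liminf E_\varepsilon(\psi_\varepsilon)=\liminf\mu_\varepsilon\le\limsup\mu_\varepsilon\le\inf_{\mathcal A}E.$$
So $s$ minimizes $E$ on $\mathcal A$. Every subsequence has a further subsequence of this kind, so $\mu_\varepsilon\to\min_{\mathcal A}E$. ∎

## 6. The additional case $\ell=\infty$, $p\le2$

Only the condition $u^a(0)=0$ in Step 4 remains to be proved. We show that a horizontal tube of width $r$ inside the plate acts as a continuation of the rod.

By (A2), $r<h$ for small $\varepsilon$. Let $v$ be the plate deformation $\psi^b_\varepsilon$ in unscaled variables. By (1) and (9),
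$$|\nabla v|\le C+\sigma,\qquad\text{where }\ \sigma=C|W(\nabla v)|^{1/p}\ \text{ and }\ \int_{\omega^b\times(-h,0)}\sigma^p\le Cr^2.$$
Put $Z=r\omega^a\times(-r,0)$, so that $|Z|=\bar ar^3$. Fix a disc $U\Subset\omega^b$ centred at $0$, and define $a_\varepsilon(y)=\operatorname{avg}_{Z+(y,0)}v$ for $y\in U$.

First, by (2) and Hölder's inequality,
$$\big|a_\varepsilon(0)-\operatorname{avg}_{\omega^a}\psi^a_\varepsilon(\cdot,0)\big|\le r\operatorname{avg}_Z|\nabla v|\le Cr^{1/q}.$$
So $a_\varepsilon(0)\to u^a(0)$.

Next, let $y\in U\setminus\{0\}$ and $e=(y/|y|,0)$. A given point lies in $Z+\tau e$ only for a set of $\tau$ of measure at most $Cr$. Hölder's inequality therefore gives
$$|a_\varepsilon(y)-a_\varepsilon(0)|\le\int_0^{|y|}\operatorname{avg}_{Z+\tau e}|\nabla v|\,d\tau\le C|y|+|y|^{1/q}\Big(\frac C{r^2}\int\sigma^p\Big)^{1/p}\le C|y|^{1/q}.$$

Finally,
$$|v(x)-(x_\alpha,0)|\le|\bar\psi_\varepsilon(x_\alpha)-(x_\alpha,0)|+\int_{-1}^0|\partial_3\psi^b_\varepsilon(x_\alpha,z)|\,dz.$$
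The right side depends only on $x_\alpha$ and tends to $0$ in $L^1(\omega^b)$ by Step 3. Hence $a_\varepsilon(y)\to(y,0)$ in $L^1(U)$.

These three facts give $|(y,0)-u^a(0)|\le C|y|^{1/q}$ for a.e. $y\in U$. Letting $y\to0$ gives $u^a(0)=0$. ∎
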